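# A short proof of the strengthened data processing inequality for the Belavkin–Staszewski relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bluhm and Capel bounded the loss of Belavkin–Staszewski relative entropy under a quantum channel from below by the fourth power of a recovery error. We prove their theorem in one page, using two matrix identities and Hölder's inequality. The proof treats arbitrary channels and singular states directly. It gives a stronger bound, which is quadratic in the trace norm of the error and contains Pinsker's inequality with its sharp constant. The same two identities also yield their theorem on maximal $f$-divergences, their square-root bound and their equality conditions.

## 1. The theorem and earlier work

All spaces are finite dimensional, and $\|\cdot\|_p$ is the Schatten $p$-norm. Let $T$ be a completely positive trace-preserving map between matrix algebras, with Hilbert–Schmidt adjoint $T^*$. Write $Y_T=T(Y)$.

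Let $\sigma,\rho$ be states with the same support. Then $c^{-1}\sigma\le\rho\le c\sigma$ for some $c>0$, so $\sigma_T$ and $\rho_T$ also have the same support. Inverses and other matrix functions are taken on these supports. The Belavkin–Staszewski (BS) relative entropy [1] is

$$
\hat S(\sigma\|\rho)=-\operatorname{tr}[\sigma\log\Gamma],\qquad \Gamma=\sigma^{-1/2}\rho\,\sigma^{-1/2}.
$$

For singular states this agrees with the usual definition $\lim_{\varepsilon\downarrow0}\hat S(\sigma+\varepsilon I\|\rho+\varepsilon I)$, because the common kernel splits off as a direct summand. Put

$$
\Delta=\hat S(\sigma\|\rho)-\hat S(\sigma_T\|\rho_T),\qquad
R=\sigma_T^{-1}\rho_T,\qquad
E=\sigma\,T^*(R)-\rho .
$$

Thus $\Delta$ is the entropy loss and $E$ is the recovery error. Let $M=\|\Gamma\|_\infty$ and $\kappa=\|R\|_\infty$. Both are at least $1$, since $\operatorname{tr}[\sigma\Gamma]=\operatorname{tr}[\sigma_TR]=1$.

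The main theorem of Bluhm and Capel [2, Theorem 2.2] states that

$$
\Delta\ \ge\ \Big(\frac\pi8\Big)^4\,\frac{\|E\|_2^4}{M^{4}\,\|\sigma_T^{-1}\|_\infty^{2}}. \tag{1}
$$

We prove the following under the same hypotheses.

**Theorem 1.**
$$
\Delta\ \ge\ \frac{\|E\|_1^2}{2\kappa^2}\ \ge\ \frac18\,\frac{\|E\|_1^4}{M^{2}\,\|\sigma_T^{-1}\|_\infty^{2}}.
$$

This implies (1), because $\|E\|_1\ge\|E\|_2$, $M\ge1$ and $1/8>(\pi/8)^4$.

### Earlier work

The proof in [2] adapts the method of Carlen and Vershynina [3], which builds on Petz [4]. For a conditional expectation, it proceeds as follows.

1. It constructs an isometry between Hilbert–Schmidt spaces and applies a resolvent lemma from [3].
2. It writes a difference of matrix square roots as an integral, truncates the integral, estimates the tail and optimizes the cutoff.
3. It converts the square-root error into $E$.

It then passes to singular states by a limit, and to general channels by a dilation.

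The bound (1) is the form quoted in the later paper [5]. Capel and Costa Rico [6] extend the same resolvent strategy to a family of divergences containing the BS entropy, again with a quartic remainder. Yang [7] uses Poisson integrals on a strip to obtain exact formulas for the entropy loss. They give a fidelity bound for an averaged nonlinear reconstruction in the BS case, and quadratic bounds for the Petz map in the Umegaki case. Those results concern recovery errors other than $E$.

### What is new

The new step is identity (4) below. It recovers $E$ exactly from the remainder at *each single value* of the resolvent parameter. This removes the square-root integral, the cutoff, the optimization and the conversion step. Working with matrices directly also removes the limiting argument. To my knowledge, the bounds in Theorem 1 and in Theorems 2 and 3 below are new.

The other ingredients are standard. The resolvent integral for the logarithm is used in [2, 3, 4]; see also [8]. Identity (3) is the Schwarz inequality of Lieb and Ruskai [9] with its remainder kept, in the spirit of [3, Lemma 2.1]. The Hölder step is the usual way to bound a trace norm by a $\chi^2$-type quantity [10]. The only external facts used in Section 2 are Stinespring's theorem and Hölder's inequality.

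## 2. Proof of Theorem 1

We may assume that $T$ maps $\mathcal B(\mathcal H)$ to $\mathcal B(\mathcal K)$. Indeed, precomposing $T$ with the trace-preserving conditional expectation onto its domain changes none of the quantities above. Choose a Stinespring isometry $V:\mathcal H\to\mathcal K\otimes\mathcal L$, and let an operator $X$ on $\mathcal K$ act on $\mathcal K\otimes\mathcal L$ as $X\otimes I$. Then

$$
T(Y)=\operatorname{tr}_{\mathcal L}[VYV^*],\qquad T^*(X)=V^*XV .
$$

For $t\ge0$ put $\omega=\rho+t\sigma$. On the support of $\sigma$ we have $(\Gamma+t)^{-1}=\sigma^{1/2}\omega^{-1}\sigma^{1/2}$, and likewise for the output states. Since $-\log x=\int_0^\infty\big(\frac1{x+t}-\frac1{1+t}\big)\,dt$,

$$
\Delta=\int_0^\infty g(t)\,dt,\qquad
g(t)=\operatorname{tr}[\sigma\omega^{-1}\sigma]-\operatorname{tr}[\sigma_T\omega_T^{-1}\sigma_T]. \tag{2}
$$

Fix $t\ge 0$ and define

$$
X=\omega_T^{-1}\sigma_T,\qquad Z=\sigma V^*-\omega V^*X .
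$$

**First identity.** Expanding the square gives

$$
\begin{aligned}
\operatorname{tr}_{\mathcal L}[Z^*\omega^{-1}Z]
&=T(\sigma\omega^{-1}\sigma)-\sigma_TX-X^*\sigma_T+X^*\omega_TX\\
&=T(\sigma\omega^{-1}\sigma)-\sigma_T\omega_T^{-1}\sigma_T .
\end{aligned}\tag{3}
$$

Taking the trace, we get $g(t)=\|\omega^{-1/2}Z\|_2^2$.

**Second identity.** The product $X(R+t)=\omega_T^{-1}(\rho_T+t\sigma_T)$ is the support projection $Q$ of $\omega_T$. Moreover $\omega V^*Q=\omega V^*$, because $\|\omega^{1/2}V^*(I-Q)\|_2^2=\operatorname{tr}[\omega_T(I-Q)]=0$. Hence

$$
Z(R+t)=\sigma V^*R-\rho V^*,\qquad\text{and so}\qquad Z(R+t)V=E. \tag{4}
$$

**Conclusion.** We have $Z=\omega^{1/2}\omega^{-1/2}Z$, $\operatorname{tr}\omega=1+t$ and $\|R+t\|_\infty\le\kappa(1+t)$. By (4) and Hölder's inequality,

$$
\|E\|_1^2\ \le\ \|\omega^{1/2}\|_2^2\,\|\omega^{-1/2}Z\|_2^2\,\|R+t\|_\infty^2\ \le\ \kappa^2(1+t)^3\,g(t). \tag{5}
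$$

Divide by $\kappa^2(1+t)^3$ and integrate. Since $\int_0^\infty(1+t)^{-3}dt=\frac12$, this gives $\Delta\ge\|E\|_1^2/(2\kappa^2)$.

The second inequality of the theorem follows from the two bounds

$$
\|E\|_1\le2\kappa,\qquad \kappa^2\le M\|\sigma_T^{-1}\|_\infty . \tag{6}
$$

The first holds because $\|E\|_1\le\|\sigma\|_1\|V^*RV\|_\infty+\|\rho\|_1\le\kappa+1$. The second holds because $\rho_T^2\le\rho_T\le M\sigma_T$, so that $RR^*=\sigma_T^{-1}\rho_T^2\sigma_T^{-1}\le M\sigma_T^{-1}$. ∎

This completes the proof of (1).

## 3. The companion results

We now derive the other two theorems listed as main results in [2], together with the square-root bound from which [2] deduces (1).

### 3.1 Maximal $f$-divergences

Let $f:(0,\infty)\to\mathbb R$ be operator convex. Its transpose $\tilde f(x)=xf(1/x)$ is also operator convex, and the maximal $f$-divergence can be written as $\hat S_f(\sigma\|\rho)=\operatorname{tr}[\sigma\tilde f(\Gamma)]$ [11, Propositions A.1 and 3.27]. Put $\Delta_f=\hat S_f(\sigma\|\rho)-\hat S_f(\sigma_T\|\rho_T)$.

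**Theorem 2.** *For every operator convex $f$ on $(0,\infty)$,*

$$
\Delta_f\ \ge\ \frac{f''(1)}{2\kappa^2}\,\|E\|_1^2 .
$$

*Proof.* The standard representation of operator convex functions on $(0,\infty)$ [12] gives an affine function $\ell$, a number $b\ge0$ and a positive measure $\nu$ such that

$$
\tilde f(x)=\ell(x)+b(x-1)^2+\int_{[0,\infty)}\frac{(x-1)^2}{x+t}\,d\nu(t).
$$

Comparing second-order terms at $x=1$ gives $b+\int(1+t)^{-1}d\nu(t)=\tilde f''(1)/2=f''(1)/2$.

The loss $\Delta_f$ is linear in $\tilde f$. It vanishes on affine functions, because $T$ preserves the trace. The function $(x-1)^2/(x+t)$ differs from $(1+t)^2/(x+t)$ by an affine function. By (5), its loss is therefore

$$
(1+t)^2g(t)\ \ge\ \frac{\|E\|_1^2}{\kappa^2(1+t)} .
$$

Multiplying by $t$ and letting $t\to\infty$ shows that the loss of $(x-1)^2$ is at least $\|E\|_1^2/\kappa^2$. Adding the contributions proves the theorem. ∎

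To recover [2, Theorem 2.3], recall its hypotheses. The function $-\tilde f$ is operator monotone, so that

$$
\tilde f(x)=\ell_0(x)+\int_0^\infty\Big(\frac1{x+t}-\frac t{1+t^2}\Big)\,d\mu(t)
$$

with $\ell_0$ affine and $\mu$ positive. There are constants $C>0$ and $\alpha\ge0$ such that $\mu$ has density at least $(Cr^{2\alpha})^{-1}$ on $[1/r,r]$ for each $r\ge1$. The case $r=2$ alone gives

$$
f''(1)=2\int_0^\infty\frac{d\mu(t)}{(1+t)^3}\ \ge\ \frac1{3\cdot4^\alpha C}.
$$

By Theorem 2, (6) and $1+M\ge2$,

$$
\Delta_f\ \ge\ 2f''(1)\Big(\frac{\|E\|_1}{2\kappa}\Big)^{4\alpha+4}
\ \ge\ \frac{4^{-\alpha}}{6C}\cdot
\frac{\|E\|_2^{4\alpha+4}}{(1+M)^{4\alpha+2}\,\big(M\|\sigma_T^{-1}\|_\infty\big)^{2\alpha+2}} .
$$

This is [2, Theorem 2.3] with $L_\alpha=4^{-\alpha}/6$. The additional assumption made there, that $\Delta_f$ is small, is not needed.

### 3.2 The square-root bound

Put

$$
G=\sigma_T^{-1/2}\rho_T\sigma_T^{-1/2},\qquad
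\Theta=\sigma_T^{-1/2}G^{1/2}\sigma_T^{1/2},\qquad
A=V\sigma^{1/2}V^*\Theta-V\Gamma^{1/2}\sigma^{1/2}V^* .
$$

Bluhm and Capel prove $\Delta\ge(\pi/4)^4M^{-2}\|A\|_2^4$ [2, Theorems 5.3 and 7.1]. Their cutoff argument can be replaced by one application of the Cauchy–Schwarz inequality, which improves both the constant and the power of $M$.

**Theorem 3.**
$$
\Delta\ \ge\ \frac{e\pi^2}{4M}\,\|A\|_2^4 .
$$

*Proof.* Consider the map

$$
\Phi(Y)=\sigma_T^{-1/2}\,T(\sigma^{1/2}Y\sigma^{1/2})\,\sigma_T^{-1/2}
$$

from operators on the support of $\sigma$ to operators on the support of $\sigma_T$. It is positive and unital, and $\Phi(\Gamma)=G$. Multiplying (3) on both sides by $\sigma_T^{-1/2}$ gives

$$
J_t:=\Phi\big((\Gamma+t)^{-1}\big)-(G+t)^{-1}\ \ge\ 0,\qquad \operatorname{tr}[\sigma_TJ_t]=g(t).
$$

Since $\Gamma(\Gamma+t)^{-1}\ge\Gamma/(M+t)$,

$$
tJ_t=G(G+t)^{-1}-\Phi\big(\Gamma(\Gamma+t)^{-1}\big)\ \le\ G(G+t)^{-1}-\frac{G}{M+t}.
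$$

Integrating, and using $x\log(M/x)\le M/e$ for $x>0$, we obtain

$$
\int_0^\infty tJ_t\,dt\ \le\ G\log(MG^{-1})\ \le\ \frac Me\,I. \tag{7}
$$

Both terms of $A$ have Hilbert–Schmidt norm $1$, and their inner product is $\operatorname{tr}[\sigma_TG^{1/2}\Phi(\Gamma^{1/2})]$. In particular, $\|A\|_2$ does not depend on the choice of $V$. Using $\operatorname{tr}[\sigma_TG]=1$ and $\sqrt x=\frac1\pi\int_0^\infty\sqrt t\,\big(\frac1t-\frac1{x+t}\big)\,dt$, we get

$$
\|A\|_2^2=2\operatorname{Re}\operatorname{tr}\Big[\sigma_TG^{1/2}\big(G^{1/2}-\Phi(\Gamma^{1/2})\big)\Big]
=\frac2\pi\operatorname{Re}\int_0^\infty\sqrt t\,\operatorname{tr}\big[\sigma_TG^{1/2}J_t\big]\,dt .
$$

The integrand is the Hilbert–Schmidt inner product of $(tJ_t)^{1/2}G^{1/2}\sigma_T^{1/2}$ and $J_t^{1/2}\sigma_T^{1/2}$. The Cauchy–Schwarz inequality and (7) give

$$
\|A\|_2^4\ \le\ \frac4{\pi^2}\operatorname{tr}\Big[G^{1/2}\sigma_TG^{1/2}\int_0^\infty tJ_t\,dt\Big]\int_0^\infty g(t)\,dt
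\ \le\ \frac{4M}{e\pi^2}\,\Delta ,
$$

because $G^{1/2}\sigma_TG^{1/2}$ is a state. ∎

The analogous square-root estimate for general $f$ [2, Theorem 6.1 and the first part of Theorem 7.3] serves there as a step towards Theorem 2.3. Section 3.1 bypasses it, and we do not reprove it.

### 3.3 Equality conditions

**Corollary 4.** *The conditions $\Delta=0$, $A=0$ and $E=0$ are equivalent.*

For invertible $\sigma,\rho$, the condition $E=0$ reads $\sigma^{-1}\rho=T^*(\sigma_T^{-1}\rho_T)$, so this contains [2, Theorem 2.1].

*Proof.* Let $B=\sigma V^*R-\rho V^*$, so that $E=BV$.

If $\Delta=0$, then $A=0$ by Theorem 3.

If $A=0$, then $\sigma^{1/2}V^*\Theta=\Gamma^{1/2}\sigma^{1/2}V^*$. Applying this twice and using $\Theta^2=R$ gives $\sigma^{1/2}V^*R=\Gamma\sigma^{1/2}V^*$. Multiplying on the left by $\sigma^{1/2}$ gives $B=0$, and hence $E=0$.

If $E=0$, then expanding the square gives

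$$
\|\sigma^{-1/2}B\|_2^2=\operatorname{tr}[\rho\sigma^{-1}\rho]-\operatorname{tr}[\rho_TR]=-\operatorname{tr}[\rho\sigma^{-1}E]=0 .
$$

So $B=0$, and $Z(R+t)=0$ by (4). As a product of two positive semidefinite matrices, $R$ has nonnegative spectrum. Hence $Z=0$ and $g(t)=0$ for every $t>0$, and $\Delta=0$ by (2). ∎

## 4. Sharpness

For $T=\operatorname{tr}$ we have $\kappa=1$ and $E=\sigma-\rho$, and Theorem 1 becomes Pinsker's inequality $\hat S(\sigma\|\rho)\ge\frac12\|\sigma-\rho\|_1^2$. Take $\rho=\operatorname{diag}(\frac12,\frac12)$ and $\sigma=\operatorname{diag}(\frac{1+\varepsilon}2,\frac{1-\varepsilon}2)$. Then

$$
\|E\|_1=\varepsilon,\qquad \Delta_f=\tfrac12f''(1)\,\varepsilon^2+O(\varepsilon^4).
$$

So the exponent $2$ and the constants $\frac12$ and $\frac12f''(1)$ in the quadratic bounds of Theorems 1 and 2 are optimal.

Some state-dependent prefactor is necessary. Take $\rho=\operatorname{diag}(\frac16,\frac13,\frac12)$ and $\sigma=\operatorname{diag}(\varepsilon,\varepsilon,1-2\varepsilon)$, and let $T$ merge the first two outcomes. Then $\|E\|_1=\frac16$, while $\Delta=\varepsilon\log\frac98\to0$. We do not claim that $\kappa^{-2}$ is the best such prefactor.
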